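# A Noether inequality for Fano 3-folds with terminal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Fano 3-fold with terminal singularities and basket indices $r_i$. Assume that $|-K_X|$ contains a surface with Du Val singularities. We show that, outside one numerical case,
$$\operatorname{rk}\operatorname{Cl}(X)+\sum (r_i-1)+h^0(-K_X)\le 21+\dim\operatorname{Aut}(X).$$
The inequality is sharp. Neither $\mathbb Q$-factoriality nor any condition on extremal rays is required.

## INTRODUCTION

We work over $\mathbb C$.

Nikulin [N] proved that $\rho(X)\le7$ for a terminal $\mathbb Q$-factorial Fano 3-fold $X$ with no small extremal ray and no contraction onto a curve or a surface. Here we allow all contractions, and we estimate the larger number
$$\tilde\rho(X)=\operatorname{rk}\operatorname{Cl}(X)\ge\rho(X).$$

For smooth Fano 3-folds $\rho\le10$, by Mori and Mukai [MM]. Smoothing extends this to terminal Gorenstein ones [Na], [JR]. For terminal quartics $\tilde\rho\le16$, by Kaloghiros [K]. All terminal Fano 3-folds form a bounded family [KMMT], and H. Liu [L] recently gave an effective bound for $\rho$, which is cubic in the Cartier index.

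Let $\{\frac1{r_i}(1,-1,b_i)\}$ be the basket of $X$ (see [R2]). We put
$$d(X)=\sum(r_i-1),\qquad p(X)=h^0(X,-K_X).$$
A *K3 elephant* is a member of $|-K_X|$ with at most Du Val singularities. One always exists when $X$ is Gorenstein [R1]. For the general case see [ABR].

**Basic Theorem.** *Let $X$ be a Fano 3-fold with terminal singularities which has a K3 elephant. Then $\tilde\rho+d\le20$. Moreover,*
$$\tilde\rho(X)+d(X)+p(X)\le21+\dim\operatorname{Aut}(X),$$
*except possibly when $p=2$ and $\tilde\rho+d=20$.*

The proof is in Section 2.3. The first inequality is the familiar bound from the K3 lattice (compare [ABR]); the second is our result. Equality holds for $\mathbb P^3$, for $\mathbb P(3,4,5,7)$, for the Segre cubic and for the Burkhardt quartic.

In terms of the degree we get a counterpart of Noether's formula $\rho+K^2=10$ for del Pezzo surfaces.

**Corollary 1.** *Outside the exceptional case,*
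$$2\tilde\rho(X)+(-K_X)^3+\tfrac32\,d(X)\le36+2\dim\operatorname{Aut}(X).$$
*In particular, this holds with $d=0$ for every terminal Gorenstein Fano 3-fold.*

**Corollary 2.** *Let $X$ be as in the Basic Theorem, with $\operatorname{Aut}(X)$ finite.*

1. *We have $\tilde\rho\le16$, unless $(p,d)=(4,0)$ or $(3,1)$, in which cases $\tilde\rho\le17$. The value $16$ is attained.*
2. *The Mori–Mukai bound $\rho\le10$ holds whenever $(-K_X)^3>25/2$. More precisely, $\rho>10$ requires either $d\ge1$ and $p+d\le10$, or $(p,d)=(2,9)$.*

We do not prove $\rho\le10$ for all terminal Fano 3-folds. The low-degree cases just listed remain open. So do, in general, the 3-folds with infinite automorphism group and those without a K3 elephant.

The method is as follows. Anticanonical K3 surfaces have Picard number at least $\tilde\rho+d$, so their periods depend on at most $20-\tilde\rho-d$ parameters. We show that directions in $|-K_X|$ along which the period is constant come from vector fields. The obstruction lies in $H^{2,1}$ of the 3-fold, and it vanishes when the span of the periods is defined over $\mathbb R$. Periods of chains bounded on the base curve of a pencil show that this is so unless $|-K_X|$ gives an isotrivial elliptic fibration. That case is treated directly.

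This is a problem of maximal variation in the sense of Beauville [B2]; see also [DH], [BP]. The deformation argument in Chapter 2 adapts Beauville [B1] and Sano [S1]. For quasi-smooth $X$, Brown and Fatighenti [BF] express $h^1(T_X)-h^{2,1}(X)$ through a K3 elephant; our inequality determines the sign of this difference.

## CHAPTER 1. MONODROMY METHOD

Let $Y$ be a projective 3-fold with terminal singularities. We call $S\in|-K_Y|$ *quasi-smooth* if its preimage in every local index one cover is smooth. We assume:

**(i)** *$H^j(\mathcal O_Y)=0$ for $j>0$, and $|-K_Y|$ has a quasi-smooth member $S$.*

Then each non-Gorenstein point of $Y$ is a quotient point $\frac1r(1,-1,b)$, where $S$ has a singularity $A_{r-1}$. The minimal resolution $\tilde S$ is a K3 surface.

Let $\Lambda\subset\operatorname{Pic}(\tilde S)_{\mathbb Q}$ be spanned by $\operatorname{Pic}Y$ and the exceptional curves, and put $\lambda=\dim\Lambda$. The monodromy of the family of quasi-smooth members is trivial on $\Lambda$. Indeed, the exceptional curves over a point are labelled by the non-trivial characters of its local group.

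Our second condition is a genericity assumption.

**(ii)** *For some quasi-smooth $S$ we have $\operatorname{Pic}(\tilde S)_{\mathbb Q}=\Lambda$ and, if $\lambda<20$, all Hodge endomorphisms of $\Lambda^\perp$ are rational scalars.*

If (ii) holds for one member, it holds for a very general one.

**Theorem 1.1.** *Assume (i), (ii) and $h^0(-K_Y)\ge3$. Then*
$$\lambda+h^0(-K_Y)\le21+\dim\operatorname{Aut}(Y).\tag{1}$$

We first fix notation and prove five lemmas.

Write $|-K_Y|=\mathbb P^N$, with $N\ge2$. We use the same letter $s$ for a section and for its point in $\mathbb P^N$, and $S_s$ for its divisor. Take a resolution $W\to Y$ on which the moving part $|M|$ of this system is free, and which is an isomorphism off the singular and base loci. Let $\varphi:W\to\mathbb P^N$ be the resulting morphism.

Let $U\subset|-K_Y|$ be a dense open set over which $S_s$ is quasi-smooth and $M_s\in|M|$ is its smooth strict transform. The pair $(Y,S_s)$ is plt and $K_Y+S_s\sim0$, so it is canonical. Hence the only pole on $W$ of the 3-form $\omega_s=1/s$ is a simple pole along $M_s$. Its residue $\sigma_s$ spans $H^{2,0}(M_s)$. Since $H^1(M_s)=0$, we have an exact sequence of local systems on $U$:
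$$0\to H^3(W)\to H^3(W\setminus M_s)\xrightarrow{\ \mathrm{Res}\ }H^2(M_s).\tag{2}$$

Let $\mathcal H$ be the local system $H^2(M_s,\mathbb C)$, and let $V\subset\mathcal H$ be the smallest local subsystem containing all $\sigma_s$. By analytic continuation, $V_s$ is spanned by the $\sigma_{s'}$ with $s'$ near $s$.

By Deligne [D2, 1.13], $\mathcal H$ is a direct sum of complex subvariations of Hodge structure which are irreducible as local systems. Only one summand has a $(2,0)$-part. Thus $V$ is this summand, and it is irreducible. Either $V=\overline V$ or $V\cap\overline V=0$. Since $\sigma_s\cdot\overline{\sigma_s}\ne0$, the intersection form identifies $\overline V$ with $V^*$.

**Lemma 1.2.** *Let $s\in U$ and $t\in H^0(-K_Y)$. Suppose that the form $t/s^2$ has zero class in $H^3(W\setminus M_s)$. Then there is a vector field $\theta$ on $Y$ with Lie derivative $L_\theta s\equiv t \pmod s$.*

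*Proof.* Put $S=S_s$. By quasi-smoothness, $\theta\mapsto L_\theta s$ is a surjection of sheaves $T_Y\to\mathcal O_Y(-K_Y)/s\mathcal O_Y$. Its kernel is $T_Y(-\log S)$. Lift $t$ to vector fields $\theta_i$ on the members of an affine cover, and put $\alpha_i=\iota_{\theta_i}\omega_s$. Then
$$\beta_i=\frac t{s^2}+d\alpha_i=\frac{t-L_{\theta_i}s}{s^2}$$
and $\alpha_i-\alpha_j$ are reflexive logarithmic forms on $(Y,S)$.

Let $\pi:W'\to Y$ be a log resolution of $(Y,S)$, with reduced boundary $E$ such that $W'\setminus E=Y_{\rm reg}\setminus S$. By the extension theorem for log canonical pairs [GKKP], $\pi_*\Omega^q_{W'}(\log E)=\Omega_Y^{[q]}(\log S)$. So the class of $t/s^2$ in $H^3(W'\setminus E)$ is represented, up to signs, by the logarithmic cocycle $(\beta_i,\alpha_i-\alpha_j)$.

This class is zero. The logarithmic Hodge–de Rham spectral sequence degenerates [D1], so $(\alpha_i-\alpha_j)$ is zero in $H^1(W',\Omega^2(\log E))$. The Leray map
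$$H^1(Y,\Omega^{[2]}_Y(\log S))\to H^1(W',\Omega^2(\log E))$$
is injective. Contraction with $\omega_s$ identifies $T_Y(-\log S)$ with $\Omega_Y^{[2]}(\log S)$. Hence $(\theta_i-\theta_j)$ is a coboundary in $T_Y(-\log S)$, and the $\theta_i$ can be corrected so that they glue. ∎

For the next lemma, pass to a finite étale cover of $U$ with torsion-free monodromy on $\mathcal H$. The period map is algebraic by Borel's theorem. After shrinking $U$, it is a smooth, topologically locally trivial fibration over its image.

Let $F_s$ be the connected component of the fibre through $s$. The periods are orthogonal to $\Lambda$, so
$$\dim F_s\ge N-(20-\lambda).\tag{3}$$

A loop $\gamma\in\pi_1(F_s,s)$ preserves the polarized Hodge structure $H^2(M_s)$. It therefore acts on it with finite order, hence trivially. By (2), the operator $\gamma-1$ on $H^3(W\setminus M_s)$ induces a map
$$u_\gamma:\operatorname{Im}(\mathrm{Res})\to H^3(W),$$
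defined over $\mathbb Q$. This is a form of the tube mapping of Clemens and Schnell [Sc]. Its source contains $V_s$.

**Lemma 1.3.** *(a) If $u_\gamma(\sigma_s)=0$ for general $s$ and all $\gamma\in\pi_1(F_s,s)$, then (1) holds.*

*(b) This assumption is satisfied if $V=\overline V$.*

*Proof.* (a) By assumption, $\omega_s$ is invariant under $\pi_1(F_s,s)$. We apply the theorem of the fixed part [SZ, 4.19] along algebraic curves in $F_s$ through $s$. It says that the invariant part of $H^3(W\setminus M_s)$ is a constant variation of mixed Hodge structure. Its $F^3$ is the line $\mathbb C\omega_s$, so this line is flat along $F_s$.

The derivative of $\omega_s$ in the direction $t$ is $-[t/s^2]$. Thus every tangent vector to $F_s$ has a representative $t$ with $[t/s^2]=0$. Lemma 1.2 gives $h^0(T_Y)\ge\dim F_s$, and (1) follows from (3).

(b) Rescale $\omega$ along $F_s$ so that $\sigma$ is flat. Then $\nabla\omega$ has zero residue, and it lies in $F^2$ by Griffiths transversality. So it is a 1-form on $F_s$ with values in the constant space $F^2H^3(W)$. Therefore
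$$u_\gamma(\sigma_s)=\pm\int_\gamma\nabla\omega\in F^2H^3(W).$$

The loop $\gamma$ moves into all nearby fibres of the period map, and $u_\gamma$ does not change under this motion. Hence $u_\gamma(\sigma_{s'})\in F^2H^3(W)$ for all $s'$ near $s$. This means that $u_\gamma(V_s)\subset F^2H^3(W)$. If $V=\overline V$, we get $u_\gamma(V_s)\subset F^2\cap\overline{F^2}=0$. ∎

To decide when $V=\overline V$, we use pencils. Let $G$ be a sufficiently small dense open set of lines $\ell\subset\mathbb P^N$. For $\ell\in G$, the base curve $C=C_\ell\subset W$ is smooth. Put $\ell^\circ=\ell\cap U$. We may assume that $\pi_1(\ell^\circ)\to\pi_1(U)$ is onto, and that all these data are topologically locally trivial over $G$.

Let $W_\ell$ be the blow-up of $C$, with exceptional divisor $C\times\ell$ and fibration $f:W_\ell\to\ell$. Then
$$H^3(W_\ell)=H^3(W)\oplus H_1(C),$$
where $c\in H_1(C)$ gives the class of $c\times\ell$. By the decomposition theorem, the image of
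$$H^3(W_\ell)\to H^3(f^{-1}\ell^\circ)=H^1(\ell^\circ,\mathcal H)\tag{4}$$
is $IH^1(\ell,\mathcal H)$. This is the space of classes which vanish on small punctured discs around the points of $\ell\setminus\ell^\circ$.

Let $V^\perp\subset H_2(M_s,\mathbb C)$ be the annihilator of $V$. It contains the image of $H_2(C)$. On $\ell^\circ$, the local system $\mathcal R=H_2(M_s,C;\mathbb C)/V^\perp$ is an extension
$$0\to V^*\to\mathcal R\to H_1(C)\to0.\tag{5}$$
The integral of $\sigma_s$ over an element of $\mathcal R_s$ is well defined.

When a chain with boundary $c$ is carried around a loop, it changes by a cycle homologous to $c\times(\text{loop})$. So the connecting map
$$\delta:H_1(C)\to H^1(\ell^\circ,V^*)$$
of (5) is, up to sign, induced by (4) and $\mathcal H\to V^*$.

**Lemma 1.4.** *If $\Gamma$ is a flat section of $\mathcal R$ over $\ell^\circ$, then $\int_\Gamma\sigma_s=0$ for all $s\in\ell^\circ$.*

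*Proof.* The function $a(s)=\int_\Gamma\sigma_s$ is homogeneous of degree $-1$. So it is a holomorphic section of $\mathcal O_\ell(-1)$ over $\ell^\circ$. It suffices to extend it over each missing point. Take a small disc $\Delta$ with coordinate $z$ centred at such a point.

The class of $\partial\Gamma\times\ell$ vanishes over the punctured disc. Hence $\partial\Gamma$ bounds a class in $H_2(M_z,C)$ invariant under the local monodromy. This class differs from $\Gamma$ by an invariant element of $V^*\cong\overline V\subset\mathcal H$. So $\Gamma$ itself lifts to a locally invariant class in $H_2(M_z,C)$. Over a circle, the lift sweeps out a relative 3-cycle $Z$ of the pair $(f^{-1}\Delta,\,C\times\Delta)$.

Choose $t\in\ell^\circ$ outside $\Delta$. The form $\omega_t$ is holomorphic on $f^{-1}\Delta$, and for a suitable local trivialization $\sigma_z=\omega_t/df$. Thus, for $k\ge0$,
$$\oint z^ka(z)\,dz=\pm\int_Zf^k\omega_t .$$
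The integrand on the right is closed and vanishes on $C\times\Delta$. The cycle $Z$ is homologous to a relative cycle in the surface $f^{-1}(0)$, on which any holomorphic 3-form vanishes. So all these integrals are zero, and $a$ is holomorphic at $z=0$. ∎

Since $H^1(\mathcal O_Y)=0$, the system $|-K_Y|$ cuts out a complete linear system on $\tilde S_s$. Let $|L|$ be its moving part. By Saint-Donat [SD], $|L|$ is free. The curves $C_\ell$, for general $\ell\ni s$, are therefore its general members.

Also by [SD], there are two possibilities.

- $L=kE$, with $|E|$ a pencil of curves of genus one.
- $L^2>0$, the members of $|L|$ are numerically 2-connected, and $|L|$ maps $\tilde S_s$ either birationally onto a Du Val surface or with degree two onto a surface of minimal degree.

**Lemma 1.5.** *If $V\ne\overline V$, the Hodge structure on $H^1(C_\ell)$ is locally constant on $G$.*

*Proof.* Put $2g=\dim H_1(C)$. The local system $H_1(C_\ell)$ on $G$ is semisimple. It has no invariants by the global invariant cycle theorem [D1]: the universal base curve is open in a Grassmann bundle over $W$, and $H^1(W)=0$.

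For a summand $\mathcal A$ of $\mathcal H$, consider the local system $\ell\mapsto IH^1(\ell,\mathcal A)$ on $G$. Let $n(\mathcal A)$ be the total rank of its non-trivial composition factors. By (4), $n(\mathcal H)\le2g$. Since $V\oplus\overline V$ is a summand of $\mathcal H$, we get
$$n(V^*)=n(\overline V)=n(V)\le g.$$
The image of $\delta$ has no trivial composition factor. So $\mathcal K=\ker\delta$ is a local subsystem of $H_1(C_\ell)$ of rank at least $g$.

Each $c\in\mathcal K$ lifts to a flat section $\Gamma$ of $\mathcal R$ over $\ell^\circ$. The lift is unique, since by Lemma 1.4 an invariant of $V^*$ annihilates $V$. It is therefore transported continuously when $\ell$ moves.

Fix $s$ and move $\ell$ through $s$. By Lemma 1.4, $\int_\Gamma\sigma_s$ remains zero. Differentiating, we obtain
$$\int_c\iota_\nu\sigma_s=0\qquad\text{for all }\nu\in H^0(C,N_{C/\tilde S_s}).$$
The forms $\iota_\nu\sigma_s$ exhaust $H^0(K_C)$. So $\mathcal K$ lies in the annihilator of $H^{1,0}(C)$, which has dimension $g$. The two spaces coincide, and $H^{1,0}(C)$ is flat. ∎

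A surface of minimal degree is $\mathbb P^2$, the Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve. Its general hyperplane section $H$ is $\mathbb P^1$.

**Lemma 1.6.** *Let $\Sigma$ be a surface of minimal degree. Let $\chi$ be a rank one local system of finite order on a dense open subset, with ramification curve $B\subset\Sigma$ of degree $m$.*

*(a) If $m\ge4$ and the cross-ratios of the points $H\cap B$ do not vary with $H$, then $\chi$ comes from the base of a ruling of $\Sigma$.*

*(b) Suppose that $B$ is a union of lines, and that either $m=3$, or $m=4$ and $\Sigma\ne\mathbb P^2$. Then $\chi$ comes from the base of a ruling, or $\Sigma\setminus B\cong(\mathbb C^*)^2$.*

*In all these cases $IH^2(\Sigma,\chi)=0$.*

*Proof.* Suppose first that $B$ is a union of lines, so that $\Sigma$ is not the Veronese surface. We use the fact that a rank one local system on $\mathbb P^1$ cannot ramify at exactly one point.

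Let $\Sigma$ be a cone, a smooth scroll other than the quadric, or $\mathbb P^2$ with all lines of $B$ concurrent. Blow up the vertex or the common point, if there is one, to get a $\mathbb P^1$-bundle. On it, $\chi$ ramifies along fibres and at most one section. So $\chi$ is trivial on a general fibre, and it comes from the base.

On the smooth quadric, $B$ has $a$ lines of one family and $b$ of the other, with $a,b\ne1$. If $ab=0$, then $\chi$ comes from the base of a ruling. In (b) there remain only $a=b=2$ and the triangle in $\mathbb P^2$. This proves (b).

Now assume (a). If a component of $B$ is not a line, let $H$ tend to a general tangent hyperplane of that component. By biduality, the limit section is smooth and exactly two of the $m$ points collide. Then some cross-ratio varies. So $B$ is a union of lines.

If $\Sigma\ne\mathbb P^2$, at most two lines pass through a smooth point. Letting $H$ pass through such a point shows that no two lines of $B$ meet there. If $\Sigma=\mathbb P^2$, any four non-concurrent lines have a point lying on exactly two of them, so all the lines of $B$ are concurrent. In both cases the first part of the proof applies.

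Finally, in each case there is a resolution $\tilde\Sigma\to\Sigma$ on which $\chi$ ramifies exactly along a normal crossing divisor $\tilde B$. The complement is $(\mathbb C^*)^2$ or a $\mathbb P^1$-bundle over an affine curve. Since $\chi$ is non-trivial,
$$IH^2(\tilde\Sigma,\chi)=H^2(\tilde\Sigma\setminus\tilde B,\chi)=0.$$
The group $IH^2(\Sigma,\chi)$ is a direct summand of this one. ∎

*Proof of Theorem 1.1.* By Lemma 1.3 we may assume $V\ne\overline V$. By Lemma 1.5, the smooth curves of $|L|$ then have locally constant periods. In particular, their monodromy is finite.

*Case 1: $L^2>0$.* If $|L|$ is birational, a general tangent hyperplane to the image cuts out a curve with exactly one node. By 2-connectedness the node is non-separating, so the monodromy is infinite. This is a contradiction.

If $|L|$ has degree two, the curves are hyperelliptic. By the Torelli theorem, their branch points have constant cross-ratios. Lemma 1.6(a), applied to the character of the double cover, shows that $\tilde S_s$ is ruled. This is again a contradiction.

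*Case 2: $L=kE$.* Here $N=k+1$, and $\Sigma=\varphi(W)$ is a surface of minimal degree $k$. The map $\varphi:W\to\Sigma$ is an isotrivial genus one fibration. Generically $R^1\varphi_*\mathbb C=\chi\oplus\overline\chi$, with $\chi$ of finite order. Let $B$ and $m$ be as in Lemma 1.6.

Take $s$ very general, with corresponding hyperplane section $H$ of $\Sigma$. The fibration $\tilde S_s\to H$ has no multiple fibres, so its singular fibres lie exactly over $H\cap B$. Their Euler numbers are at most $10$ and sum to $24$. So $m\ge3$, and if $m=3$ all singular fibres are reducible.

If all singular fibres are reducible, then $B$ is a union of lines. Indeed, by (ii) the monodromy over $U$ fixes the class of each fibre component, hence each point of $H\cap B$. But it is transitive on the hyperplane section of any irreducible curve.

If $\chi|_H$ has order $2$, there are four fibres of type $I_0^*$, and $\lambda\ge18$. If it has order greater than $2$, complex multiplication on the fibres acts on the transcendental part of $H^2(\tilde S_s)$. Then $\lambda=20$ by (ii). We therefore have three possibilities.

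- $\lambda=18$ and $k=1$. Then $\lambda+h^0(-K_Y)=21$, and (1) holds.
- $\lambda=18$ and $k\ge2$. Then $B$ consists of four lines, and Lemma 1.6(b) applies.
- $\lambda\ge19$. Since $V\oplus\overline V\subset\Lambda^\perp_{\mathbb C}$, the rank of $V$ is one. The period is constant, so by local Torelli the surfaces $\tilde S_s$, with their fibrations, form a locally trivial family. Lemma 1.6(a) applies if $m\ge4$, and Lemma 1.6(b) applies if $m=3$.

In the last two cases $IH^2(\Sigma,\chi\oplus\overline\chi)=0$. By Saito's decomposition theorem [Sa], there is an idempotent $e$ of $R\varphi_*\mathbb Q_W$, compatible with Hodge structures, whose image is the shifted intersection complex of the generic local system $R^1\varphi_*\mathbb Q$.

The idempotent acts on all terms of (2), the last being $H^4_{M_s}(W)$, and it commutes with monodromy. We have $eH^3(W)=0$.

Moreover $e\sigma_s=\sigma_s$. Indeed, $e$ preserves the line $\mathbb C\sigma_s$. Over a small affine open set $H^\circ\subset H$, the form $\sigma_s$ gives a non-zero class in $H^1(H^\circ,R^1\varphi_*\mathbb C)$, where $e$ is the identity.

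Therefore
$$u_\gamma(\sigma_s)=(\gamma-1)e\omega_s\in eH^3(W)=0,$$
and Lemma 1.3(a) gives (1). ∎

## CHAPTER 2. FANO THREEFOLDS

### 1. Small $\mathbb Q$-factorialization

Let $X$ be a terminal Fano 3-fold with a K3 elephant, and let $Y\to X$ be a small projective $\mathbb Q$-factorialization. Then $Y$ is terminal, $-K_Y$ is nef and big, and
$$\rho(Y)=\tilde\rho(X),\qquad h^0(-K_Y)=p(X),\qquad h^0(T_Y)=\dim\operatorname{Aut}(X).$$
The baskets of $X$ and $Y$ agree, because the function $m\mapsto\chi(mK)$ determines the basket [F].

The pull-back $S\subset Y$ of the elephant is again a K3 elephant, since $(Y,S)$ is plt and $K_Y+S\sim0$.

**Lemma 2.1.1.** *The form $(D,D')\mapsto D\cdot D'\cdot S$ on $\operatorname{Pic}(Y)_{\mathbb Q}$ is non-degenerate.*

*Proof.* Let $A\in|-mK_X|$ be general, with $m$ large and divisible. It is a smooth surface avoiding $\operatorname{Sing}X$, and $H^1(\mathcal O_A)=0$. If $D$ lies in the kernel of the form, then $D|_A$ is torsion by the Hodge index theorem. The map $\operatorname{Cl}(X)\to\operatorname{Pic}(A)$ is injective by [RS]. So $D=0$ in $\operatorname{Pic}(Y)_{\mathbb Q}$. ∎

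### 2. Deformations of the elephant

Let $\mathcal Y$ be the stack formed by the local index one covers of $Y$, and let $\mathcal S\subset\mathcal Y$ be the Cartier divisor over $S$. Both are local complete intersections with isolated singularities.

Deformations of terminal 3-fold points lift to their index one covers, so deformations of $Y$ and of $\mathcal Y$ are the same. Put $T^1_{\mathcal S}=\operatorname{Ext}^1(\Omega_{\mathcal S},\mathcal O_{\mathcal S})$. This space is Serre dual to $H^1(\Omega_{\mathcal S})$.

**Lemma 2.2.1.** *Let $Y$ be any projective terminal 3-fold with $-K_Y$ nef and big, and let $S$ be a K3 elephant. Then the deformation space of $(\mathcal Y,\mathcal S)$ is smooth. The image of its tangent space in $T^1_{\mathcal S}$ is the annihilator of $c_1(\operatorname{Pic}Y)$.*

*Proof.* Deformations of $Y$ are unobstructed by Sano [S2, Theorem 1.2]. Anticanonical sections extend because $H^1(-K_Y)=0$. This gives smoothness.

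As in [B1], consider the exact sequence
$$T^1_{(\mathcal Y,\mathcal S)}\to T^1_{\mathcal S}\to\operatorname{Ext}^2(\Omega_{\mathcal Y},\mathcal O_{\mathcal Y}(-\mathcal S)).$$
Since $\mathcal O_{\mathcal Y}(-\mathcal S)=\omega_{\mathcal Y}$, the second map is Serre dual to the restriction $H^1(\Omega_{\mathcal Y})\to H^1(\Omega_{\mathcal S})$. It remains to see that Chern classes span $H^1(\Omega_{\mathcal Y})$.

The sheaf $\Omega_{\mathcal Y}$ is reflexive, as $\mathcal Y$ is a local complete intersection which is smooth in codimension two. So for a resolution $\pi:W\to Y$ we have $H^1(\Omega_{\mathcal Y})=H^1(Y,\pi_*\Omega^1_W)$. This group embeds in $H^1(\Omega^1_W)=\operatorname{Pic}(W)_{\mathbb C}$, and its elements have degree zero on all contracted curves. Since $Y$ has rational singularities, such classes come from $\operatorname{Pic}(Y)_{\mathbb C}$. ∎

**Proposition 2.2.2.** *The 3-fold $Y$ of Section 1 can be deformed to a 3-fold $Y''$ which satisfies (i) and (ii) of Chapter 1, with*
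$$\lambda\ge\tilde\rho(X)+d(X),\qquad h^0(-K_{Y''})=p(X),\qquad\dim\operatorname{Aut}(Y'')\le\dim\operatorname{Aut}(X).$$

*Proof.* By Kawamata–Viehweg vanishing and base point freeness, a small deformation of $Y$ is again projective and terminal, with $-K$ nef and big. The number $h^0(-K)$ is constant, all line bundles extend, and $h^0(T)$ can only drop.

We first make $S$ quasi-smooth. We have $T_S\cong\Omega_S^{[1]}$, so $H^1(T_S)=H^{1,1}(S)$ and $H^2(T_S)=0$. This gives an exact sequence
$$0\to H^{1,1}(S)\to T^1_{\mathcal S}\to\bigoplus_PT^1_{\mathcal S,P}\to0.$$
By Lemma 2.1.1, $H^{1,1}(S)$ maps onto the dual of $\operatorname{Pic}(Y)_{\mathbb C}$. So the annihilator in Lemma 2.2.1 maps onto $\bigoplus T^1_{\mathcal S,P}$. Hence every collection of small equivariant deformations of the germs of $\mathcal S$ is induced by a deformation of the pair.

Each germ has an equivariant smoothing. This is clear at points of index one. At a point of index $r>1$, Mori's classification (see [R2]) presents the cover as $\{h=0\}\subset\mathbb C^4$. The group $\mu_r$ acts on $(x,y,z,u)$ with weights $(a,-a,1,w)$, where $a$ is prime to $r$. The equation $h$ has weight $w$, and either $w=0$ or $(r,w)=(4,2)$. The equation of $\mathcal S$ has weight $1$.

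Add to both equations small general polynomials of the same weights. Off the $u$-axis the resulting surface is smooth by Bertini's theorem. On the axis, the first equation has simple zeros. The second vanishes along the axis and has non-zero derivative in $z$ at these zeros. So the surface is smooth there too.

We obtain $(Y',S')$ with $S'$ quasi-smooth. The non-Gorenstein points of $Y'$ are the points of the basket, so $\tilde S'$ has $d(X)$ exceptional curves. They are orthogonal to $\operatorname{Pic}Y'$. Lemma 2.1.1 now gives $\lambda\ge\tilde\rho(X)+d(X)$.

Apply Lemma 2.2.1 to $(Y',S')$. Here $T^1_{\mathcal S'}=H^{1,1}(S')$, and the annihilator is the tangent space of the period domain of $\Lambda^\perp$. So the period map of deformations of $(Y',S')$ is a submersion to this domain.

At a very general point of the domain, $\Lambda^\perp$ contains no Hodge classes. If $\dim\Lambda^\perp\ge3$, it also has only scalar Hodge endomorphisms, because the period quadric is irreducible and lies in no proper eigenspace. A very general deformation $Y''$ therefore satisfies (ii). ∎

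### 3. The Basic Theorem and its corollaries

*Proof of the Basic Theorem.* Take $Y''$ from Proposition 2.2.2. Then $\tilde\rho+d\le\lambda\le20$. This already gives $\tilde\rho+d+p\le21$ if $p=1$, and also if $p=2$ and $\tilde\rho+d\le19$. For $p\ge3$, Theorem 1.1 gives
$$\tilde\rho+d+p\le\lambda+p\le21+\dim\operatorname{Aut}(Y'')\le21+\dim\operatorname{Aut}(X).\qquad∎$$

*Proof of Corollary 1.* Reid's Riemann–Roch formula [R2] and vanishing give
$$(-K_X)^3=2p-6+\sum\frac{b_i(r_i-b_i)}{r_i}\le2p-6+\frac d2.\tag{6}$$
Now substitute the bound for $p$. In the Gorenstein case a K3 elephant exists by [R1], and $p\ge4$, so the exceptional case does not occur. ∎

*Proof of Corollary 2.* Since $(-K_X)^3>0$, formula (6) gives $d\ge13-4p$. So $p+d\ge4$, with equality only for $(p,d)=(4,0)$ and $(3,1)$. In the exceptional case $d\ge5$, so $\tilde\rho\le15$. This gives the bounds in statement 1. The Burkhardt quartic attains $16$ (see [K]).

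Suppose $\rho\ge11$. Then $d\ge1$ by [MM], [Na], [JR]. The Basic Theorem gives either $p+d\le10$, or $p=2$ and $d\le9$. In both cases (6) gives $(-K_X)^3\le25/2$. ∎

Each of the following terminal Fano 3-folds has a K3 elephant and gives equality in the Basic Theorem.

| $X$ | $\tilde\rho$ | $d$ | $p$ | $\dim\operatorname{Aut}$ |
|---|---|---|---|---|
| $\mathbb P^3$ | 1 | 0 | 35 | 15 |
| $(\mathbb P^1)^3$ | 3 | 0 | 27 | 9 |
| $\mathbb P(1,1,1,2)$ | 1 | 1 | 34 | 15 |
| $\mathbb P(3,4,5,7)$ | 1 | 15 | 9 | 4 |
| Segre cubic | 6 | 0 | 15 | 0 |
| Burkhardt quartic | 16 | 0 | 5 | 0 |
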